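\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Optimal rates for the L\'evy density of a pure jump\\ moving average random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

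\begin{document}
\maketitle

\begin{abstract}
A pure jump moving average random field with known kernel is observed at $n$ lattice points, and the L\'evy density $v_0$ of its integrator is to be recovered. Gl\"uck, Roth and Spodarev estimated $xv_0(x)$ in $L^2$ at a polynomial rate which depends on four regularity parameters. We determine the best possible exponent under their hypotheses, for all values of these parameters. The estimators are explicit. They need no mixing assumption if the kernel is radially decreasing, nor, in dimension one, for almost any mesh size. In the two examples of those authors, the limiting exponents $1/3$ and $1/4$ both become $1/2$.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a stationary, independently scattered, pure jump random measure on $\R^d$ without drift, whose L\'evy density $v_0$ satisfies $\int|x|v_0(x)\,dx<\infty$. A known kernel $f:\R^d\to\R$ defines the moving average
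\[
X(t)=\int_{\R^d}f(t-s)\,\Lambda(ds),\qquad t\in\R^d .
\]
The characteristic function and the L\'evy density of $X(0)$ are
\[
\psi(y)=\exp\int_\R(e^{iyx}-1)v_1(x)\,dx,\qquad
v_1(x)=\int_{\supp f}\frac1{|f(s)|}\,v_0\Big(\frac x{f(s)}\Big)ds .
\]
We observe $Y_j=X(\Delta j)$, $j\in W$, where the mesh size $\Delta>0$ is fixed and $W\subset\Z^d$ has $n$ elements. Put $w(x)=xv_0(x)$ and $g(x)=xv_1(x)$. How accurately can $w$ be estimated in $L^2(\R)$?

\subsection*{Rates of estimation}

Gl\"uck, Roth and Spodarev \cite{GRS} showed that the Fourier transform on the multiplicative group $\R^\times$ turns the map $w\mapsto g$ into a multiplication operator. They assume that the multiplier decays at most with order $\alpha$, that $\psi$ decays at most with order $b$, that $v_1$ has a fourth moment, and that $g$ has Sobolev smoothness $a$ on $\R$ and $\sigma>\alpha$ on $\R^\times$. (They write $\alpha_1,\alpha_2$ for $\alpha,\sigma$.) For $m$-dependent or sufficiently $\phi$-mixing observations, their error bounds \cite[Theorem 2.7, Corollary 2.9, Section 2.5]{GRS} give a root mean square error $O(n^{-\rho_0})$ with
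\begin{equation}\label{old}
\rho_0=\frac a{2a+2b+1}\Big(1-\frac\alpha\sigma\Big)
=\frac{\sigma-\alpha}{2\sigma+2b+1+(\sigma/a-1)(2b+1)} .
\end{equation}

Our main result identifies the optimal exponent. With $\sigma/0=\infty$, let
\[
b_*=b\,\one_{\{a<1/2\}},\qquad
\lambda=\min\Big\{\frac\sigma a,\,2\sigma+2\Big\},\qquad
q=\min\Big\{\frac a\sigma,\,\frac{2a+7}6\Big\},
\]
\begin{equation}\label{rho}
\rho=\begin{cases}
\dfrac{\sigma-\alpha}{2\sigma+2b_*+1+(\lambda-1)(2b_*-1)_+}&\text{if }a\le\sigma,\\[3ex]
\displaystyle\min_{p\in\{1,q\}}\ \frac{a-\alpha p}{2a+2b_*+3-2p}&\text{if }a>\sigma .
\end{cases}
\end{equation}
Every exponent below $\rho$ is attained under the above hypotheses (Theorem~\ref{upper}). Every exponent above $\rho$ fails for some admissible kernel, whatever the estimator (Theorem~\ref{lower}). Both statements hold for all $a,b\ge0$ and $0\le\alpha<\sigma$. We note three consequences and complements.
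\begin{enumerate}
\item[(a)] We always have $\rho\ge\rho_0$. The inequality is strict if $a<\sigma$, and also if $a>\sigma$ and $\alpha>0$.
\item[(b)] If $a\le\sigma$ and $b_*\le1/2$, then $\rho=(\sigma-\alpha)/(2\sigma+2b_*+1)$. For independent observations this is optimal for \emph{every} kernel of exact order $\alpha$ which is bounded away from $0$ and $\infty$ on its support (Theorem~\ref{fixed}). If moreover $b=0$, or if $a\ne1/2$ and $b_*<1/2$, the bounds agree up to constants.
\item[(c)] Mixing may be replaced by a condition on $f$ and $\Delta$ which often follows from the other hypotheses (Proposition~\ref{auto}).
\end{enumerate}

Let us place this among earlier results. The estimator of $g$ behind \eqref{old} is based on $\psi'/\psi$. It is due to Comte and Genon-Catalot \cite{CG}, see also Neumann and Rei\ss{} \cite{NR}, and was carried over to random fields in \cite{KRSW}. Roth \cite{Roth} proved a central limit theorem for linear functionals of the estimator of \cite{GRS}. For $d=1$, Belomestny, Panov and Woerner \cite{BPW} obtained logarithmic rates, and \cite{BOP} contains minimax results for one parametric family of kernels. For multiplicative deconvolution from direct samples we refer to \cite{BG}. We know of no earlier improvement of \eqref{old}, and of no lower bound under the hypotheses of \cite{GRS}.

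\begin{rem}
As in \cite{GRS}, the tuning of the estimators depends on the regularity parameters; adaptation is not treated. Also, $\rho$ is the best exponent that the hypotheses guarantee. A particular kernel on a fine mesh can allow a larger one, see Example~\ref{overlap}.
\end{rem}

\subsection*{The underlying analysis}

The additive Fourier transform maps dilations to dilations, a fact also exploited in \cite{BPW}. Smoothness of $g$ on $\R^\times$ is therefore smoothness of $t\mapsto\log\psi(e^t)$. At high frequencies we estimate the derivative of this function by difference quotients, which are much less noisy than the empirical version of $\psi'/\psi$. Logarithms of empirical characteristic functions are a familiar tool, see e.g.\ \cite{Gug}. Here only principal logarithms of ratios occur, so variance bounds suffice.

The main obstacle to a lower bound in the whole range is that $v_0$, and not only $v_1$, must be nonnegative. We overcome it with a kernel which transmits different multiplicative frequencies to different scales.

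\subsection*{Organization of the paper}

Section~\ref{stat} contains the assumptions, the estimators, the upper and lower bounds, and examples. Section~\ref{ana} supplies the analytic tools: a priori bounds for $\log\psi$ and the construction of the kernel.

\section{Optimal estimation of the L\'evy density}\label{stat}

\subsection{Notation}

We write $\br x=(1+x^2)^{1/2}$, $\F h(y)=\int e^{iyx}h(x)\,dx$ and $\supp f=\{f\neq0\}$. The norm of $L^2(\R)=H^0(\R)$ is $\|\cdot\|$. Sobolev norms on $\R^\times$ are defined by
\[
\|h\|_{[p]}^2=\sum_\pm\big\|t\mapsto e^{t/2}h(\pm e^t)\big\|_{H^p}^2,\qquad p\in\R .
\]
For functions supported in a fixed compact subset of $\R^\times$, the norms $\|\cdot\|_{[p]}$ and $\|\cdot\|_{H^p}$ are equivalent. The constants hidden in $\lesssim$ and $\asymp$ may depend on $f$, $\Delta$ and the fixed parameters, but not on $n$, $W$ or $v_0$.

\subsection{The model and its assumptions}

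Assume that $0<\int(|f|^{1/2}+f^4)<\infty$. We have $g=\G w$, where
\[
\G h(x)=\int_{\supp f}\sgn f(s)\,h(x/f(s))\,ds .
\]
By \cite[Theorem 3.4]{GRS}, the Fourier transform on $\R^\times$, applied to $|x|^{1/2}h(x)$, turns $\G$ into multiplication by
\[
m_+(\tau)=\int_{\supp f}|f|^{1/2-i\tau}\sgn f\,ds,\qquad m_-(\tau)=\int_{\supp f}|f|^{1/2-i\tau}\,ds
\]
on even and odd functions, respectively. The same transform turns $\|\cdot\|_{[p]}$ into the $L^2$-norm with weight $\br\tau^p$. We assume that
\begin{equation}\label{mult}
|m_\pm(\tau)|\gtrsim\br\tau^{-\alpha},\qquad\tau\in\R .
\end{equation}
Then $\G^{-1}h$ exists whenever $\|h\|_{[\alpha]}<\infty$, and $\|\G^{-1}h\|_{[p]}\lesssim\|h\|_{[p+\alpha]}$. Likewise, $|m_\pm|\lesssim\br\tau^{-\alpha}$ implies $\|\G h\|_{[p]}\lesssim\|h\|_{[p-\alpha]}$.

Fix $a,b\ge0$, $\sigma>\alpha\ge0$ and $L>1$. Let $\V$ consist of all L\'evy densities $v_0$ with $w\in L^2(\R)$ and
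\begin{equation}\label{class}
\int(|x|+x^4)v_1\,dx\le L,\quad \|g\|_{H^a}\le L,\quad\|g\|_{[\sigma]}\le L,\quad|\psi(y)|\ge L^{-1}\br y^{-b}\ \ (y\in\R).
\end{equation}
These are the hypotheses of \cite{GRS}, made uniform. The minimax risk is
\[
\cR_n=\inf_{\hat w}\sup_{v_0\in\V}\big(\E\|\hat w-w\|^2\big)^{1/2}.
\]
The first lemma explains why $b$ drops out of \eqref{rho} when $a\ge1/2$.

\begin{lem}\label{act}
For $v_0\in\V$ and $y\ge1$ let $I(y)=\int\min\{1,y|x|\}v_1(x)\,dx$. Then $I(y)\lesssim1+b\log y$. Moreover, $I(y)\lesssim1$ if $a>1/2$, and $I(y)\lesssim1+\sqrt{\log y}$ if $a=1/2$.
\end{lem}

\begin{proof}
Average $-\log|\psi(y)|=\int(1-\cos yx)v_1\,dx$ over $y\in[0,Y]$. This gives $\int_{|x|>2/Y}v_1\le2\log(L\br Y^b)$. The first claim follows because $I(y)=\int_0^1\int_{|x|>r/y}v_1\,dx\,dr$.

If $a>1/2$, then $g$ is H\"older continuous, uniformly over $\V$, and $xg(x)\ge0$ forces $g(0)=0$. Hence $\int v_1\lesssim1$. If $a=1/2$, the same sign condition gives
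\[
\int\frac{g(x)^2}{|x|}dx=\iint_{xx'<0}\frac{g(x)^2}{|x-x'|^2}\,dx\,dx'\le\iint\frac{|g(x)-g(x')|^2}{|x-x'|^2}\,dx\,dx'\lesssim\|g\|_{H^{1/2}}^2 .
\]
Now apply the Cauchy--Schwarz inequality on $[-1,1]$.
\end{proof}

For $y\ge1$ put $\vartheta_y(r)=\min\{1,y|r|\}+r^2$ and $C_y(t)=\int\vartheta_y(f(s))\vartheta_y(f(s+t))\,ds$. We control the dependence in the sample by either of the following conditions.
\begin{enumerate}
\item[(D1)] The maximal correlations between $Y_0$ and $Y_j$, $j\in\Z^d$, have a sum bounded by a fixed constant.
\item[(D2)] For every $\eta>0$ we have $\sum_{j\in\Z^d}C_y(\Delta j)=O(y^\eta)$ as $y\to\infty$.
\end{enumerate}
Condition (D1) holds for $m$-dependent fields, and hence for all $v_0$ if $\supp f$ is bounded. It also follows from the condition $\sum_r(r+1)^{3d-1}\phi_{2,2}(r)^{1/4}<\infty$ of \cite{GRS}, since maximal correlation is at most $2\phi^{1/2}$, see \cite{Dou}.

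\begin{prop}\label{auto}
Suppose that $\V\ne\{0\}$. Then {\rm(D2)} holds for every $\Delta$ if $|f|$ is radially nonincreasing. If $d=1$, it holds for almost every $\Delta$, with no further condition on $f$.
\end{prop}

\begin{proof}
Fix a nonzero $v_0\in\V$. It charges a set $\{|x|\ge c\}$, on which $\vartheta_y(r)\lesssim\vartheta_y(xr)$. By Lemma~\ref{act}, $\int\vartheta_y(f)^k\lesssim\int\vartheta_y^kv_1\lesssim\log(ey)$ for $k=1,2$. Thus $C_y(0)+\int C_y\lesssim\log^2(ey)$.

In the first case $C_y$ is radially nonincreasing, so its lattice sum is $\lesssim C_y(0)+\int C_y$. If $d=1$, the same bound holds for $\int_{\Delta_0}^{2\Delta_0}\sum_jC_y(\Delta j)\,d\Delta$, for each $\Delta_0>0$. The Borel--Cantelli lemma along $y=2^k$ and monotonicity in $y$ give $\sum_jC_y(\Delta j)=O(\log^4y)$ for almost every $\Delta$.
\end{proof}

Let $\hat\psi(y)=n^{-1}\sum_{j\in W}e^{iyY_j}$.

\begin{lem}\label{var}
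Let $v_0\in\V$ and $k\in\{0,1,2\}$. Then $\E|\hat\psi^{(k)}(y)-\psi^{(k)}(y)|^2$ is $\lesssim n^{-1}$ under {\rm(D1)}, and $\lesssim n^{-1}\br y^\eta$ for every $\eta>0$ under {\rm(D2)}.
\end{lem}

\begin{proof}
By \eqref{class}, $\E Y_0^4\lesssim1$, which settles the first case. For the second, note that $Y_j=\sum xf(\Delta j-s)$, summed over the points $(s,x)$ of a Poisson process with intensity $ds\,v_0(x)dx$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} bounds the variance of a square integrable functional of this process by the integral, against the intensity, of its expected squared increment when one point is added.

Let $h(x)=x^ke^{iyx}$ and $\vartheta=\vartheta_{\br y}$. Then $|h(Y+r)-h(Y)|\lesssim(1+Y^2)\vartheta(r)$. Distinguishing $\br y|x|\le1$ from $\br y|x|>1$, we also find $\vartheta(xr)\le2\vartheta(x)\vartheta(r)$. Therefore
\[
\operatorname{Var}\sum_{j\in W}h(Y_j)\lesssim n\int\vartheta^2v_0\,dx\ \sum_{j\in\Z^d}C_{\br y}(\Delta j).
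\]
Finally, $\int\vartheta^2v_0\lesssim\int\vartheta^2v_1\lesssim1+\log\br y$, because $|f|\ge c>0$ on a set of positive measure.
\end{proof}

\subsection{An estimator and its error bound}

\begin{theo}\label{upper}
Assume \eqref{mult} and let $\eta>0$. There is an estimator $\hat w$ such that
\[
\big(\E\|\hat w-w\|^2\big)^{1/2}\lesssim n^{-\rho+\eta}
\]
whenever $v_0\in\V$ and {\rm(D1)} or {\rm(D2)} holds.

Suppose that {\rm(D1)} holds and that $a\ne1/2$ or $b=0$. Then $n^\eta$ can be replaced by $\log^2n$. It can be replaced by $1$ if in addition $a\le\sigma$ and $b_*<1/2$.
\end{theo}

\begin{proof}
\emph{Step 1: reductions.} We have $|\psi(y)|\ge e^{-2I(\br y)}$. By Lemma~\ref{act}, $|\psi(y)|\gtrsim\br y^{-\beta}$ with $\beta=b_*$, except when $a=1/2$ and $b>0$, where any small $\beta>0$ will do. All frequencies used below are bounded by a fixed power of $n$. Under (D2) we can therefore run the argument with $n^{1-\eta}$ in place of $n$. Since \eqref{rho} is continuous in $b_*$, we may thus assume the bound $n^{-1}$ in Lemma~\ref{var} and read $\beta$ for $b_*$ in \eqref{rho}.

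Put $\cS h(t)=e^{t/2}\F h(e^t)$ and
\begin{equation}\label{zl}
z=\cS g,\qquad\ell(t)=\int(e^{ie^tx}-1)v_1(x)\,dx,\qquad Z(t)=e^{-t/2}\ell(t).
\end{equation}
Then $\psi(e^t)=e^{\ell(t)}$ and $iz=e^{-t/2}\ell'=Z'+Z/2$. Given an estimator $\tilde z$ of $z$, we set $\hat w=\G^{-1}\cS^{-1}\tilde z$. By \eqref{mult} and Proposition~\ref{iso},
\[
\|\hat w-w\|\lesssim\|\tilde z-z\|_{H^\alpha}.
\]

\emph{Step 2: ratio estimators.} Let $[\,\cdot\,]_r$ be the projection onto the closed complex disc of radius $r$, with value $0$ where its argument is undefined. With $\hat\Phi=-i\hat\psi'/\hat\psi$, define
\[
\hat z_0(t)=e^{t/2}[\hat\Phi(e^t)]_L,\qquad\hat z_1(t)=\tfrac12\hat z_0(t)+e^{3t/2}[\hat\Phi'(e^t)]_L .
\]
The function $\Phi=\F g=-i\psi'/\psi$ satisfies $|\Phi|,|\Phi'|\le L$. Let $\epsilon=\sum_{k\le2}|\hat\psi^{(k)}-\psi^{(k)}|/|\psi|$. Both $|[\hat\Phi]_L-\Phi|$ and $|[\hat\Phi']_L-\Phi'|$ are $\lesssim\epsilon$. For $\epsilon\le1/2$ this follows by expanding the quotients, and otherwise from the projection. Hence, for $k=0,1$,
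\begin{equation}\label{ratio}
\E|\hat z_k(t)-z^{(k)}(t)|^2\lesssim n^{-1}e^t\br{e^t}^{2\beta+2k}.
\end{equation}

\emph{Step 3: the case $a\le\sigma$.} Let $T=n^{\rho/(\sigma-\alpha)}$ and $t'=(1+2\sigma/3)\log T$. Let $t''=\lambda\log T$ if $\beta\ge1/2$, and $t''=(2\sigma+3)\log T$ otherwise. With a small constant $c>0$, we use the step $h=c/T$ for $t\le t'$ and $h=c/(T\log n)$ for $t>t'$. Fix an integer $N\ge\sigma$ and numbers $\gamma_1,\dots,\gamma_N$ such that $\sum_j\gamma_jj^k=\one_{\{k=1\}}$ for $1\le k\le N$. Define
\[
\hat z(t)=\begin{cases}
\hat z_0(t),&t\le\log T,\\[1ex]
\displaystyle\frac{e^{-t/2}}{ih}\sum_{j=1}^N\gamma_j\Big[\Log\frac{\hat\psi(e^{t+jh})}{\hat\psi(e^t)}\Big]_1,&\log T<t\le t'',\\[2ex]
0,&t>t'',
\end{cases}
\]
where $\Log$ is the principal branch. We claim that
\begin{equation}\label{claim}
\E\|\hat z-z\|^2\lesssim T^{-2\sigma}\big(1+\one_{\{\beta\ge1/2\}}\log^3n\big).
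\end{equation}
The range $t\le\log T$ contributes $\lesssim T^{2\beta+1}/n\le T^{-2\sigma}$ by \eqref{ratio}. The range $t>t''$ is covered by \eqref{tail} below.

In the middle range write $D_j\ell(t)=\ell(t+jh)-\ell(t)$ and $\epsilon_j=\hat\psi(e^{t+jh})/\psi(e^{t+jh})-1$. If $|D_j\ell|\le1$ and $|\epsilon_0|,|\epsilon_j|\le1/2$, the logarithm in $\hat z$ equals $D_j\ell+\Log(1+\epsilon_j)-\Log(1+\epsilon_0)$. So in all cases
\begin{equation}\label{wrap}
\Big|\Big[\Log\frac{\hat\psi(e^{t+jh})}{\hat\psi(e^t)}\Big]_1-D_j\ell\Big|\le4(|\epsilon_0|+|\epsilon_j|)+2|D_j\ell|\one_{\{|D_j\ell|>1\}} .
\end{equation}
The first term contributes $\lesssim n^{-1}\int_{\log T}^{t''}h^{-2}e^{(2\beta-1)t}dt$ to \eqref{claim}. For $\beta<1/2$ this is $\lesssim T^{2\beta+1}/n$. For $\beta\ge1/2$ it is $\lesssim T^{2+\lambda(2\beta-1)}n^{-1}\log^3n$. Both bounds agree with \eqref{claim}.

Two deterministic errors remain. We treat them separately for each of the two values of $h$. By Proposition~\ref{apriori}, $\|Z\|_{H^{\sigma+1}}\lesssim1$. For $\operatorname{Re}\zeta=1/2$ we have $|h^{-1}\sum_j\gamma_j(e^{jh\zeta}-1)-\zeta|\lesssim h^\sigma|\zeta|^{\sigma+1}$. Plancherel's theorem thus bounds the discretization error:
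\[
\Big\|e^{-t/2}h^{-1}\sum_j\gamma_jD_j\ell-iz\Big\|\lesssim h^\sigma\lesssim T^{-\sigma}.
\]

For the last term of \eqref{wrap}, take $\varpi\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,N$. Put $\varpi_T=T\varpi(T\,\cdot)$, $\ell_1=e^{t/2}(Z*\varpi_T)$ and $\ell_2=\ell-\ell_1$. Then
\[
\ell_1'=e^{t/2}\,Z*(\varpi_T'+\varpi_T/2)=ie^{t/2}\,z*\varpi_T .
\]
The first expression and Lemma~\ref{act} give $|\ell_1'|\lesssim T\log n$ on $[0,t''+1]$. The second and \eqref{tail} give $|\ell_1'(t)|\lesssim T^{1/2}e^{t/2-\sigma t/(2\sigma+3)}\lesssim T$ on $[0,t'+1]$. If $c$ is small, we get $|D_j\ell_1|\le1/2$ in the middle range, and so $|D_j\ell|\one_{\{|D_j\ell|>1\}}\le2|D_j\ell_2|$ there. Since
\[
h^{-1}\|e^{-t/2}D_j\ell_2\|\lesssim\|Z-Z*\varpi_T\|_{H^1}\lesssim T^{-\sigma},
\]
\eqref{claim} is proved. Let $\tilde z$ be the projection of $\hat z$ onto the frequencies $|\tau|\le T$. Then $\|\tilde z-z\|_{H^\alpha}\lesssim T^\alpha\|\hat z-z\|+T^{\alpha-\sigma}$. As $T^{\alpha-\sigma}=n^{-\rho}$, this case is complete.

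\emph{Step 4: the case $a>\sigma$.} Let $(\chi_k)$ be the partition of unity of Section~\ref{dil}, and write $U=e^k$. Let $P_1$ project onto the frequencies $|\tau|\le1$, and $P_T$, $T=2,4,8,\dots$, onto $T/2<|\tau|\le T$. By Proposition~\ref{apriori},
\[
\|P_T(\chi_kz)\|\lesssim B(U,T):=\min\{T^{-\sigma},\,U^{-a},\,U^{7/2}T^{-3}\}.
\]
If $T\le U$, estimate $P_T(\chi_kz)$ by $P_T(\chi_k\hat z_0)$. If $T>U$, use the square integrable antiderivative of $P_T(\chi_k'\hat z_0+\chi_k\hat z_1)$. By \eqref{ratio}, the root mean square error is
\[
\lesssim\epsilon(U,T):=n^{-1/2}U^{\beta+1/2}\min\{1,U/T\}.
\]
Let $\tilde z$ be the sum of these estimators over all pairs with $\epsilon<B$ and $U,T\le n^C$. We have $T^\alpha B\le(TU)^{-c}$ for some $c>0$. For large $C$, the pairs with $\max\{U,T\}>n^C$ therefore contribute $O(n^{-\rho})$ in $H^\alpha$. Only $O(\log^2n)$ pairs remain, so it suffices to show that $T^\alpha\min\{B,\epsilon\}\le n^{-\rho}$.

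Define $V\ge U$ by $V^{-a}=\min\{B,\epsilon\}$. The definition of $B$ gives $T\le V^q$, so $\max\{T,V\}=V^p$ for some $p\in[1,q]$. From $V^{-a}\le\epsilon(U,T)\le\epsilon(V,T)$ we get $n\le V^{2a+2\beta+3-2p}$. Both $a-\alpha p$ and $2a+2\beta+3-2p$ are positive on $[1,q]$. Hence
\[
T^\alpha V^{-a}\le V^{-(a-\alpha p)}\le n^{-(a-\alpha p)/(2a+2\beta+3-2p)}\le n^{-\rho},
\]
because the fraction is monotone in $p$.
\end{proof}

\subsection{Lower bounds}

We use Assouad's lemma \cite[Section 2.7]{Tsy} in the following form. Suppose that $\V$ contains densities $v_\theta=v+\sum_{i\le K}\theta_i\xi_i$, $\theta\in\{0,1\}^K$, where the $\xi_i$ have disjoint supports. If changing one coordinate of $\theta$ changes the law of the sample by at most $1/2$ in total variation, then $\cR_n^2\gtrsim\sum_i\|x\xi_i\|^2$.

Let $H$ be the Hellinger distance. It dominates total variation, $H^2$ is subadditive over products, and convolution with a fixed law does not increase it. Let $\mathrm{CP}(\omega)$ be the compound Poisson law with L\'evy density $\omega$.

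\begin{lem}\label{hell}
Let $\omega$ and $\omega+\xi$ be nonnegative with the same integral $M\in(0,\infty)$. For every probability measure $\Gamma$,
\[
H^2\big(\Gamma*\mathrm{CP}(\omega),\,\Gamma*\mathrm{CP}(\omega+\xi)\big)\le(1+M)\int\frac{(\xi*\Gamma)^2}{\omega*\Gamma}\,dx .
\]
\end{lem}

\begin{proof}
By joint convexity of $H^2$ we may condition on the number $k$ of jumps. Exchanging the jumps one at a time bounds the conditional distance by $k\,H(\Gamma*\omega/M,\Gamma*(\omega+\xi)/M)$. Now bound $H^2$ by the $\chi^2$-divergence and use $\E k^2=M+M^2$.
\end{proof}

Fix an even $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac14,\frac14]$. The first bound follows the pattern of classical deconvolution arguments, cf.\ \cite{Fan,NR}.

\begin{theo}\label{fixed}
Suppose that $|f|\asymp1$ on $\supp f$, that $|m_\pm(\tau)|\asymp\br\tau^{-\alpha}$, and that the sets $\Delta j-\supp f$, $j\in\Z^d$, are disjoint. If $a\le\sigma$ and $L$ is large enough, then
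\[
\cR_n\gtrsim n^{-(\sigma-\alpha)/(2\sigma+2b_*+1)}.
\]
\end{theo}

\begin{proof}
The observations are independent. Let $T=\lceil n^{1/(2\sigma+2b_*+1)}\rceil$, let $N>\alpha+b_*$ be an integer, and let $\delta>0$ be small. Put
\[
v_\theta(x)=\frac{b_*e^{-|x|}}{2|\supp f|\,|x|}+\br x^{-6}+\sum_{i=1}^T\theta_i\xi_i(x),\qquad
\xi_i(x)=\delta T^{\alpha-\sigma}\varphi^{(N)}(Tx-T-i).
\]
The first summand contributes to $X(0)$ a law $\Gamma$ with
\[
\F\Gamma(y)=\exp\Big(-\frac{b_*}{2|\supp f|}\int\log(1+y^2f^2)\,ds\Big)\asymp\br y^{-b_*},
\]
and all derivatives of $\F\Gamma$ are $O(\br y^{-b_*})$. This summand is present only if $a<1/2$, and then $e^{-|x|}\sgn x\in H^a$. The function $\G(x\sum\theta_i\xi_i)$ is supported in a fixed compact subset of $\R^\times$ and has bounded $[\sigma]$-norm, hence bounded $H^a$-norm. So $v_\theta\in\V$ for large $L$.

Apply Lemma~\ref{hell} to two neighbouring hypotheses. Here $x\xi=\G(x\xi_i)$ and $\omega*\Gamma\gtrsim\br x^{-6}$. By Plancherel's theorem,
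\[
H^2\lesssim\int\br x^6(\xi*\Gamma)^2dx\lesssim\sum_{k\le3}\|x^k\xi\|_{H^{-b_*}}^2\lesssim\|x\xi\|_{[-b_*]}^2\lesssim\|\xi_i\|_{H^{-b_*-\alpha}}^2\lesssim\frac{\delta^2}n .
\]
Since $\sum_i\|x\xi_i\|^2\asymp\delta^2T^{2\alpha-2\sigma}$, Assouad's lemma gives the assertion.
\end{proof}

\begin{theo}\label{lower}
Let $a,b\ge0$, $0\le\alpha<\sigma$, $L>1$, $\Delta>0$ and $\rho'>\rho$. There is a kernel $0\le f\in L^4(\R^d)$, supported in $[0,\Delta)^d$ and with $|m_\pm(\tau)|\asymp\br\tau^{-\alpha}$, such that $\limsup_nn^{\rho'}\cR_n=\infty$.
\end{theo}

\begin{proof}
Fix a small $\eta>0$. We write $A\preceq B$ if $A\lesssim n^{C\eta}B$ with $C$ depending only on $a,b,\alpha,\sigma$. A quantity is \emph{negligible} if it is $O(n^{-N})$ for every $N$. For a measure $\Pi$ on $(0,\infty)$ let $(v\circledast\Pi)(x)=\int r^{-1}v(x/r)\,\Pi(dr)$. If $\Pi$ is the image under $f$ of Lebesgue measure on $\supp f$, then $v_1=v_0\circledast\Pi$.

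\emph{Step 1: the critical scales.} We shall perturb $g$ near $x=R$, at additive frequency about $U$ and multiplicative frequency about $T=RU$, by a function of norm about $E$.
\begin{itemize}
\item If $a\le\sigma$, let $T=n^{\rho/(\sigma-\alpha)}$ and $E=T^{-\sigma}$. Let $U=T^\lambda$ if $b_*>1/2$, and $U=T$ otherwise.
\item If $a>\sigma$, let $p$ attain the minimum in \eqref{rho}. Put $U=n^{1/(2a+2b_*+3-2p)}$, $T=U^p$ and $E=U^{-a}$.
\end{itemize}
With $R=T/U$ and $\mu=\min\{1,R^{-4}\}$, substitution gives in both cases
\begin{equation}\label{crit}
T^\alpha E=n^{-\rho},\qquad E\le\min\{T^{-\sigma},\,U^{-a},\,\mu\sqrt{RT}\},\qquad\frac{E^2}{\mu RT}=\frac{U^{2b_*}}n .
\end{equation}
In particular, $K=\lfloor\min\{T,\mu^2RT/E^2\}\rfloor$ is at least $1$. Note that $a\ge1/2$ implies $R\ge1$ and $b_*=0$.

\emph{Step 2: the kernel.} Let $c_0$ be the point of $[-2\alpha,2\alpha/7]$ nearest to the constant $\log R/\log T$, and let $c=(1-\eta)c_0$. For $\alpha>0$ take $\Pi=\sum_j\Pi_j$ from Proposition~\ref{kernel}. We choose $t_{j+1}-t_j=c\log Q$ if $(2k-1)!\le j<(2k)!$ for some $k\geq1$, and $t_{j+1}=t_j$ otherwise. Multiply $\Pi$ by a constant so that its mass is $\Delta^d$. Its quantile function then yields a kernel $f$ on $[0,\Delta)^d$ with image measure $\Pi$. This kernel has the stated properties, and the observations are independent.

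Let $J=(2k)!$, let $n$ be minimal with $T\ge Q^J$, and let $k\to\infty$. Then $T\asymp Q^J$, and $e^{t_j}=Q^{cj}n^{o(1)}$ uniformly in $j\le J$. Put
\[
\varepsilon=e^{t_J},\qquad\Pi^{\rm top}=\sum_{J<j\le(2k+1)J}\Pi_j,\qquad\Pi^{\rm rest}=\sum_{j>(2k+1)J}\Pi_j .
\]
The measure $\Pi^{\rm top}$ is carried by $r\asymp\varepsilon$ and has mass $|\Pi^{\rm top}|\lesssim T^{-\alpha}\varepsilon^{-1/2}\log n$. If $a\ge1/2$, then $c\ge0$ and the support of $\Pi$ stays away from $0$. In all cases, therefore, $1+r^{1/2-a}+r^4$ is $\Pi$-integrable, and its integral against $\Pi^{\rm rest}$ is negligible.

For $\alpha=0$ take instead $f=\one_{[0,\Delta)^d}$, $\Pi^{\rm top}=\Pi$ and $\varepsilon=1$, all other parts being zero.

\emph{Step 3: the hypotheses.} Let $R_0=R/\varepsilon$, $A=n^{-\rho}\sqrt{T/(KR_0)}$ and $x_i=1+i/K$ for $1\le i\le K$. Define
\[
\zeta_i(R_0x)=\frac A{R_0}\varphi\big(T(x-x_i)\big),\qquad
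\xi_i(R_0x)=\frac A{R_0}\varphi\big(4T(x-x_i)\big)\sin\big(n^{2\eta}T(x-x_i)\big).
\]
The $\zeta_i$ have disjoint supports, $|\xi_i|\le\zeta_i$, $\int\xi_i=0$ and $\sum_i\|x\xi_i\|^2\asymp n^{-2\rho}$. Fix an even probability density $\kappa\in C_c^\infty(-1,1)$ with $\F\kappa\ge0$, and write $\kappa_S=S^{-1}\kappa(\cdot/S)$. With $V=Un^\eta$ and $\delta_n=n^{-C_1\eta}$, set
\[
v_\theta=\frac{b_*\log U}{\Delta^d}\,\kappa_{1/V}+\delta_n\big(\mu\kappa_{C_0R}+F_\theta\big),\qquad F_\theta=\sum_{i=1}^K(\zeta_i+\theta_i\xi_i).
\]
The large constants $C_0,C_1$ are fixed below.

The mass of $F_\theta$ is $\lesssim M:=AK/T$. By the choice of $K$,
\[
MR_0^{1/2}=T^\alpha E\sqrt{K/T}\le\min\{1,\,T^\alpha\mu R^{1/2}\}.
\]
If $R=T^{c_0}$, then $R_0^{\pm1}\preceq1$. If $R<T^{c_0}$, then $c_0=-2\alpha$, $R_0\preceq1$ and $T^\alpha\mu R^{1/2}\preceq R_0^{1/2}$. If $R>T^{c_0}$, then $c_0=2\alpha/7$, $1\preceq R_0$ and $T^\alpha\mu R^{1/2}\preceq R_0^{-7/2}$. The second case occurs only for $a<1/2$. Hence, in all three cases,
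\begin{equation}\label{mass}
M\big(1+R_0^{1/2-a}+R_0^4\big)\preceq1 .
\end{equation}

\emph{Step 4: the hypotheses lie in $\V$.} Let $\cN(v)=\int(|x|+x^4)v+\|xv\|_{H^a}+\|xv\|_{[\sigma]}$. By scaling and Minkowski's inequality, $\cN(\kappa_S\circledast\Pi)\lesssim S^{1/2-a}+S^4$. So the first summand of $v_\theta$ contributes $o(1)$ to $\cN(v_\theta\circledast\Pi)$, and $\cN(\mu\kappa_{C_0R}\circledast\Pi)\lesssim1$.

We claim that $\cN(F_\theta\circledast\Pi)\preceq1$. The moments are covered by \eqref{mass}. Differentiation and interpolation give
\[
\|xF_\theta\|_{[\sigma-\alpha]}\preceq T^{\sigma-\alpha}n^{-\rho}\le1,\qquad\|xF_\theta\|_{\dot H^a}\preceq(T/R_0)^an^{-\rho},
\]
where $\dot H^a$ denotes the homogeneous Sobolev norm. The first bound controls the $[\sigma]$-norm of $x(F_\theta\circledast\Pi)$, and hence its $L^2$-norm.

It remains to bound the $\dot H^a$-norm. Replacing $h(x)$ by $h(x/r)$ multiplies this norm by $r^{1/2-a}$. Thus $\Pi^{\rm rest}$ contributes a negligible amount, and $\Pi^{\rm top}$ contributes $\preceq(T/R_0)^an^{-\rho}T^{-\alpha}\varepsilon^{-a}=U^aE\le1$.

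For the other parts, consider $G(t)=e^{3t/2}F_\theta(e^t)$. It satisfies $0\le G\lesssim AR_0^{1/2}$ and is carried by $K$ intervals of length $O(1/T)$ whose centres are $\gtrsim1/K$ apart. Comparison with the Fej\'er kernel gives, for all $Y\ge1$,
\[
\int_{-Y}^Y|\F G|^2\,d\tau\lesssim Y\iint_{|t-u|\le1/Y}G(t)G(u)\,dt\,du\lesssim n^{-2\rho}\,\frac{Y+K}T .
\]
Let $j\le J$, $Y=Q^j$ and $h_j=x(F_\theta\circledast\Pi_j)$. The multiplier belonging to $\Pi_j$ has modulus $\asymp Y^{-\alpha}\F k_j$. Summing over dyadic shells and using \eqref{decay}, we get $\|h_j\|_{[a]}\preceq Y^{a-\alpha}n^{-\rho}\sqrt{(Y+K)/T}$. Since $h_j$ is carried by $x\asymp R_0e^{t_j}$, scaling yields
\[
\|h_j\|_{\dot H^a}\lesssim(R_0e^{t_j})^{-a}\|h_j\|_{[a]}\preceq\Psi(Y):=(R_0Y^c)^{-a}\,Y^{a-\alpha}\,n^{-\rho}\sqrt{(Y+K)/T}.
\]
As $\log\Psi$ is convex in $\log Y$, it suffices to check the endpoints of $[1,T]$. There $\Psi(1)\lesssim MR_0^{1/2-a}\preceq1$ and $\Psi(T)\preceq U^aE\le1$. Since $J\lesssim\log n$, the claim follows.

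We now fix $C_1=C_1(a,b,\alpha,\sigma)$ so large that $\cN(v_\theta\circledast\Pi)\to0$ and $\delta_n(1+M)\to0$. Then, uniformly in $y$ and $\theta$,
\[
|\psi(y)|\ge(1-o(1))\exp\Big(-\frac{b_*\log U}{\Delta^d}\int\big(1-\F\kappa(ry/V)\big)\,\Pi(dr)\Big).
\]
The exponential is always at least $U^{-b_*}$, and it is $1-o(1)$ for $|y|\le U$. So $v_\theta\in\V$ for large $n$.

\emph{Step 5: neighbouring hypotheses are close.} For $j\le J$, \eqref{decay} gives $\|k_j^{(N)}\|_\infty\lesssim T^{N+1}\log n$. On the other hand, $\xi_i(R_0\,\cdot)$ oscillates with frequency $n^{2\eta}T$. Each integration by parts in $\xi_i\circledast\Pi_j$ thus gains a factor $n^{-2\eta}$, and $\|\xi_i\circledast\Pi_j\|_{L^1}$ is negligible. So is $\|\xi_i\circledast\Pi^{\rm rest}\|_{L^1}$. The total variation distance of two of our infinitely divisible laws is at most the $L^1$-distance of their L\'evy densities. We may therefore replace every $\xi_i\circledast\Pi$ by $\xi_i\circledast\Pi^{\rm top}$.

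After removal of a common convolution factor, two neighbouring laws are those of Lemma~\ref{hell} with
\[
\omega=\delta_n\big(\mu\kappa_{C_0R}\circledast\Pi+\zeta_i\circledast\Pi^{\rm top}\big),\qquad\xi=\delta_n\,\xi_i\circledast\Pi^{\rm top},
\]
\[
\Gamma=\mathrm{CP}\Big(\frac{b_*\log U}{\Delta^d}\,\kappa_{1/V}\circledast\Pi|_{[n^{-\eta/2},\infty)}\Big).
\]
Here $\int\omega\lesssim1$. Since $\Pi$ has a moment of negative order, $\Gamma(\{0\})\lesssim U^{-b_*}$.

The remaining part $\Gamma'$ of $\Gamma$ is a mixture of translates of $\kappa_S$ with $1/S\le Un^{3\eta/2}$. The function $\xi$ is a mixture of oscillations with frequency $\asymp Un^{2\eta}$ and smooth envelopes of width $\asymp1/U$. Integration by parts shows that $\|\xi*\Gamma'\|_{L^1}$ is negligible. As $|\xi*\Gamma'|\le\omega*\Gamma$, the integral $\int(\xi*\Gamma')^2/(\omega*\Gamma)$ is negligible too.

The second moment of $\Gamma$ is $O(V^{-2}\log n)=o(U^{-2})$. Each dilate of $\zeta_i$ by $r\asymp\varepsilon$ is constant within a distance $\asymp1/U$ of the support of the corresponding dilate of $\xi_i$. Also, $\xi$ is carried by $x\asymp R$, and $R\ge1/U$. For $C_0$ large it follows that
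\[
\omega*\Gamma\gtrsim|\xi|+\delta_n\mu/R\quad\text{on }\supp\xi .
\]
Put $M_1=|\Pi^{\rm top}|A/T\lesssim E(TKR)^{-1/2}\log n$. Then $\|\xi\|_{L^1}\lesssim\delta_nM_1$ and $\|\xi\|_\infty\lesssim\delta_nM_1T/R$. Hence
\[
\int\frac{\xi^2}{\omega*\Gamma}\,dx\lesssim\delta_n\min\Big\{M_1,\frac{M_1^2T}\mu\Big\}\lesssim\delta_n\frac{E^2}{\mu RT}\log^2n .
\]
In the last step we use the second entry of the minimum if $K=\lfloor T\rfloor$. Otherwise $K\asymp\mu^2RT/E^2$, and we use the first.

By Lemma~\ref{hell} and \eqref{crit}, $nH^2\lesssim\delta_n\log^2n+o(1)\to0$. Assouad's lemma gives $\cR_n\gtrsim n^{-\rho-C_1\eta}$ along our sequence of $n$. It remains to take $\eta<(\rho'-\rho)/C_1$.
\end{proof}

\subsection{Examples}

\begin{expl}
Examples 2.17 and 2.18 of \cite{GRS} treat $v_0(x)=(\pi x)^{-1/2}e^{-x}\one_{\{x>0\}}$, with the kernel $e^{-s}\one_{[0,\theta]}(s)$ on $\R$ and with a truncated paraboloid on $\R^2$. In both, $b=0$, $\alpha=1$ and $\sigma$ is arbitrary. The exponents obtained there stay below $1/3$ and $1/4$, respectively. Theorem~\ref{upper} gives $(\sigma-1)/(2\sigma+1)$, which tends to $1/2$.

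For the first kernel, with $b=0$, $a\le\sigma$ and $L$ large, we even have $\cR_n\asymp n^{-(\sigma-1)/(2\sigma+1)}$ for \emph{every} $\Delta$. Indeed, the points of $\Delta\Z\cup(\Delta\Z-\theta)$ cut $\R$ into intervals $I$ of at most two lengths. The sample is a function of $O(n)$ of the independent variables $\int_Ie^{s-\sup I}\Lambda(ds)$. The Hellinger bound in the proof of Theorem~\ref{fixed} applies to each of them.
\end{expl}

\begin{expl}
Let $f(s)=e^{-s}\one_{\{s>0\}}$ and $v_0(x)=be^{-x}\one_{\{x>0\}}$, so that $X$ is the gamma Ornstein--Uhlenbeck process. Then $\alpha=1$, $g(x)=be^{-x}\one_{\{x>0\}}$ and $|\psi(y)|=\br y^{-b}$. Every $a<1/2$ and every $\sigma>1$ is admissible. The sum in (D2) is $O(\log^2y)$ for every $\Delta$. We thus obtain every exponent below $1/\max\{2,4b\}$, whereas \eqref{old} stays below $1/(4b+4)$.
\end{expl}

\begin{expl}\label{overlap}
The disjointness assumption in Theorem~\ref{fixed} cannot be dropped. Let $f(s)=(1+s)\one_{[0,2)}(s)$, $\Delta=1$, $b=0$ and $W=\{1,\dots,n\}$. Then $m_\pm(\tau)=(3^{3/2-i\tau}-1)/(3/2-i\tau)$, so $\alpha=1$.

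Up to a null set, $Y_{j-1}=Y_{j+2}=0$ means that $\Lambda$ has no jumps in $(j-3,j-1]\cup(j,j+2]$. By Lemma~\ref{act}, this event has probability $\gtrsim1$. It is independent of $\Lambda((j-1,j])$, and on it $Y_{j+1}-Y_j=\Lambda((j-1,j])$. Using $j\in5\Z$, we obtain $\gtrsim n$ independent copies of $\Lambda((0,1])$, except with exponentially small probability. Apply Theorem~\ref{upper} to them, with an indicator kernel and with $(0,0,0,\sigma-1)$ in place of $(a,b,\alpha,\sigma)$. This gives $\cR_n\lesssim n^{-(\sigma-1)/(2\sigma-1)}$.
\end{expl}

\section{Analytic background}\label{ana}

\subsection{The Fourier transform and dilations}\label{dil}

\begin{prop}\label{iso}
The map $\cS h(t)=e^{t/2}\F h(e^t)$ is a real linear bijection from the real space $L^2(\R)$ onto the complex one. It satisfies $\|\cS h\|_{H^p}=\sqrt\pi\,\|h\|_{[p]}$ for all $p\ge0$.
\end{prop}

\begin{proof}
Let $A$ be the self-adjoint generator of the unitary group $h\mapsto e^{r/2}h(e^r\cdot)$. The maps
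\[
h\mapsto\big(e^{t/2}h(\pm e^t)\big)_\pm\qquad\text{and}\qquad h\mapsto(2\pi)^{-1/2}\big(e^{t/2}\F h(\pm e^t)\big)_\pm
\]
are unitary from the complex space $L^2$ onto $L^2\oplus L^2$. They turn this group into the translations by $r$ and $-r$, respectively. So both images of $h$ have $H^p\oplus H^p$-norm $\|\br A^ph\|$. Finally, $h$ is real if and only if the two components of its second image are complex conjugates.
\end{proof}

Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(\cdot-k)=1$. Put $\chi_k=\chi(\cdot-k)$ for $k\ge1$ and $\chi_0=1-\sum_{k\ge1}\chi_k$.

\begin{prop}\label{apriori}
For $v_0\in\V$, the functions in \eqref{zl} satisfy $\|z\|_{H^\sigma}+\|Z\|_{H^{\sigma+1}}\lesssim1$. With $U=e^k$,
\[
\|\chi_kz\|_{H^\sigma}\lesssim1,\qquad\|\chi_kz\|\lesssim U^{-a},\qquad\|\chi_kz\|_{H^3}\lesssim U^{7/2}.
\]
Moreover,
\begin{equation}\label{tail}
\|z\|_{L^2(t-1,\infty)}\lesssim(1+t)\,e^{-\sigma t/\lambda},\qquad t\ge0 .
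\end{equation}
\end{prop}

\begin{proof}
The bounds in $H^\sigma$ follow from Proposition~\ref{iso}. We have $|\ell(t)|\le Le^t$, and $|\ell(t)|\lesssim1+t$ for $t\ge0$ by Lemma~\ref{act}. So $Z\in L^2$, and $Z'+Z/2=iz$ gives the bound for $Z$. The bound $U^{-a}$ follows from $\|g\|_{H^a}\le L$. The first three derivatives of $\F g$ are bounded, so $|z^{(j)}(t)|\lesssim e^{t/2}\br{e^t}^j$ for $j\le3$. This gives the bound in $H^3$.

For $k\ge1$, the identity $i\chi_kz=(\chi_kZ)'+(\chi_k/2-\chi_k')Z$ yields $\|\chi_kz\|_{H^{-1}}\lesssim kU^{-1/2}$. Interpolation with $H^\sigma$ gives $\|\chi_kz\|\lesssim kU^{-\sigma/(2\sigma+2)}$. Since $\sigma/\lambda=\max\{a,\sigma/(2\sigma+2)\}$, summation over $k$ proves \eqref{tail}.
\end{proof}

\subsection{Kernels which separate frequencies}

The measure below is a sum of pieces, the $j$-th of which lives at scale $e^{t_j}$ and dominates the multiplier at frequencies of order $Q^j$. The difficulty is to keep the pieces nonnegative while preventing cancellation where one takes over from the next.

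\begin{prop}\label{kernel}
Let $\alpha>0$ and $-2\alpha<c<2\alpha/7$. There are $Q>1$ and even smooth functions $k_j\ge0$, $j\ge0$, supported in a common compact interval, such that for every $N$
\begin{equation}\label{decay}
0\le\F k_j(\tau)\le C_N(j+1)\br{\tau/Q^j}^{-N},
\end{equation}
and such that the following holds. Let $t_0=0$ and $t_{j+1}-t_j\in\{0,c\log Q\}$, and put
\[
\Pi_j(dr)=Q^{-\alpha j}r^{-3/2}k_j(\log r-t_j)\,dr,\qquad\Pi=\sum_{j\ge0}\Pi_j .
\]
Then $\int(r^{-\epsilon}+r^4)\,\Pi_j(dr)$ decays exponentially in $j$ for some $\epsilon>0$, and
\[
\Big|\int r^{1/2-i\tau}\,\Pi(dr)\Big|\asymp\br\tau^{-\alpha}.
\]
\end{prop}

\begin{proof}
Let $Q$ be large, $P=Q^{\min\{\alpha,1\}/2}$, $h=c\log Q$ and $\delta=1/(1+|h|)$. Choose $\tau_j\in[Q^{j+1},2Q^{j+1}]$ with $\tau_jh\in2\pi\Z$. Let $\kappa\in C_c^\infty(-1,1)$ be an even probability density with $\F\kappa\ge0$. Then $\kappa\le\kappa(0)$, and $\kappa\ge\kappa(0)/2$ on some interval $[-u,u]$. Define
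\[
k_j(t)=\frac{\kappa(t/Q)}{\kappa(0)}\,\frac{\sin\tau_jt}{\pi t}+CP\sum_{\nu\in\Z:\ u/(2Q)\le2^\nu\le\tau_j/P}2^\nu\kappa(2^\nu t).
\]
The first term vanishes for $|t|\ge Q$ and has modulus at most $\min\{\tau_j,1/|t|\}$. For $|t|<Q$, consider the largest $2^\nu\le\min\{\tau_j/P,u/|t|\}$. Its summand dominates the first term if $C=C(\kappa)$ is large. Thus $k_j\ge0$.

We have $\F k_j(\tau)=s_j(\tau)+CP\sum_\nu\F\kappa(\tau/2^\nu)$. Here $s_j$ is the convolution of $\one_{[-\tau_j,\tau_j]}$ with the probability density $Q\F\kappa(Q\,\cdot)/(2\pi\kappa(0))$. The rapid decay of $\F\kappa$ gives \eqref{decay}. For large $Q$ it also gives, with $C'$ independent of $Q$,
\begin{align}
\F k_j(\tau)&\ge1/2&&\text{for }0\le\tau\le\tau_j-\delta,\label{k1}\\
\F k_j(\tau)&\le C'P\log(Q\tau_j/\br\tau)&&\text{for }0\le\tau\le2\tau_j,\label{k2}\\
\F k_j(\tau)&\le Q^{-2\alpha}(\tau_j/\tau)^{\alpha+1}&&\text{for }\tau\ge\tau_j+\delta.\label{k3}
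\end{align}
Indeed, \eqref{k1} holds because $Q\delta\to\infty$, and \eqref{k2} follows by counting the indices with $2^\nu\ge\tau$. In \eqref{k3} we have $\tau-\tau_j\ge\delta\tau/(2\tau_j)$. So the left side is at most $C_N'((Q\delta)^{-N}+P^{1-N})(\tau_j/\tau)^N$ with $C_N'$ independent of $Q$, and we take first $N$ and then $Q$ large.

Now
\[
\int r^{1/2-i\tau}\,\Pi(dr)=\sum_{l\ge0}Q^{-\alpha l}\F k_l(\tau)e^{-i\tau t_l}.
\]
By symmetry let $\tau\ge0$, and let $j$ be minimal with $\tau<\tau_j-\delta$. Then $Q^j/2\le\br\tau\le3Q^{j+1}$. By \eqref{k1}, the term $l=j$ has modulus at least $Q^{-\alpha j}/2$. With constants independent of $Q$, the terms $l>j$ sum to $O(Q^{-\alpha(j+1)}P\log Q)$ by \eqref{k2}, and the terms $l\le j-2$ sum to $O(Q^{-\alpha(j+1)})$ by \eqref{k3}.

If $j\geq1$, the term $l=j-1$ remains. It is at most $Q^{-\alpha(j+1)}$ in modulus unless $|\tau-\tau_{j-1}|\le\delta$. In that case $\tau(t_j-t_{j-1})\in2\pi\Z+[-1,1]$. The terms $j-1$ and $j$ then form an acute angle, and their sum is at least as large in modulus as the term $j$.

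Since $Q^{-\alpha}P\log Q\to0$, the whole sum has modulus at least $Q^{-\alpha j}/4$ once $Q$ is large. For fixed $Q$ it is also $O(Q^{-\alpha j})$, by \eqref{k2} and the bounds above. This proves the last assertion.

Finally, $\int r^p\,\Pi_j(dr)\lesssim(j+1)Q^{-\alpha j}e^{(p-1/2)t_j}$, and $t_j$ lies between $0$ and $cj\log Q$. The bound decays exponentially whenever $(p-1/2)c<\alpha$. This holds for $p=4$ and for $p=-\epsilon$ with $\epsilon$ small.
\end{proof}

\end{document}
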